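# Identification of an algebraic domain and its contrast from finitely many generalized polarization tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Ammari, Putinar, Steenkamp and Triki recovers the minimal polynomial of a planar algebraic domain of degree $d$ from about $d^4$ generalized polarization tensors, provided the contrast avoids an unknown discrete set. We show that fewer than $9d^2/2$ tensors, of order at most $3d-2$, determine the polynomial, the domain itself and the contrast. This holds for every contrast at which the tensors are defined, and the reconstruction consists of two linear systems. In $\mathbb R^n$, order $2nd$ suffices for uniqueness. Examples show that these orders are optimal up to a constant factor. We also give results that use only tensors with both indices nonzero and, at the two extreme contrasts, only harmonic tensors.

## 1. Introduction

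The generalized polarization tensors (GPTs) $M_{\alpha\beta}(\lambda,G)$ describe how an inclusion $G$ of contrast $\lambda$ perturbs an electric potential. The whole family determines $G$ and $\lambda$ [2]. Only finitely many are available in practice, so one asks which shapes a finite subfamily can identify.

Ammari, Putinar, Steenkamp and Triki [4, 5] studied this question for planar domains with algebraic boundary of degree $d$. They characterize the minimal polynomial of the boundary through the kernel of the matrix $(M_{\alpha\beta})_{|\alpha|\le 2d,|\beta|\le d}$. Their result excludes a discrete set of contrasts, which depends on the unknown domain. It also leaves open which of the regions cut out by the curve belong to $G$. They ask in [4] how the GPTs select these regions, and they expect that far fewer GPTs should suffice.

We answer both questions and dispense with the exceptional set. The starting point is that the column $\beta=0$, which belongs to the above matrix but is not exploited in [4], consists of moments of $G$ multiplied by an unknown constant. The main work is then a moment problem for sets that need not be defined by one polynomial inequality, so that the usual positivity arguments are unavailable. We solve it by a residue computation at the points at infinity of the complexified curve.

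Sections 2 to 4 fix notation and review earlier work. Section 5 contains the main result, Theorem 5.1, and two results that avoid the column $\beta=0$. Section 6 treats higher dimensions, Section 7 optimality, and Section 8 perfect conductors and insulators. Section 9 lists what remains open.

## 2. Generalized polarization tensors

Let $G\subset\mathbb R^n$, $n\ge2$, be a nonempty bounded Lipschitz open set, not necessarily connected, with outward normal $\nu$. Let $\mathcal S$ be the single layer potential, and define the Neumann–Poincaré operator on $H^{-1/2}(\partial G)$ by
$$\mathcal K^*[\phi](x)=\frac1{|S^{n-1}|}\,\mathrm{p.v.}\!\int_{\partial G}\frac{\langle x-y,\nu(x)\rangle}{|x-y|^n}\phi(y)\,d\sigma(y).$$
We use the following standard facts [3, 12].

- $\partial_\nu\mathcal S\phi|_\pm=(\pm\frac12+\mathcal K^*)\phi$ and $\int\mathcal K^*\phi=\frac12\int\phi$.
- On the subspace $H_0^{-1/2}$ of mean zero densities, $\mathcal K^*$ is self-adjoint for the inner product $-\langle\phi,\mathcal S\bar\psi\rangle$.
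- The resolvent set $\rho(\mathcal K^*)$ contains $\mathbb C_0:=\mathbb C\setminus[-\frac12,\frac12]$ and does not contain $\frac12$.

A conductivity $k$ corresponds to $\lambda=\frac{k+1}{2(k-1)}$. For $\lambda\in\rho(\mathcal K^*)$ and polynomials $q,p$, set
$$M(q,p)=\int_{\partial G}p\,(\lambda I-\mathcal K^*)^{-1}[\partial_\nu q]\,d\sigma,\qquad M_{\alpha\beta}(\lambda,G)=M(x^\alpha,x^\beta).$$
We allow $\beta=0$. This column is the difference of two first-order columns computed with different origins, since $M(q,1)=M(q,x_1)-M(q,x_1-1)$. As in [4], $q$ and $p$ need not be harmonic, although only the harmonic combinations appear in the far field.

**Lemma 2.1.**

(i) *For $\lambda\in\rho(\mathcal K^*)$, we have $M(q,1)=(\lambda-\frac12)^{-1}\int_G\Delta q\,dx$.*

(ii) *If $\lambda\in\mathbb C_0$ and $h$ is a nonconstant real harmonic polynomial, then $M(h,h)\ne0$.*

*Proof.* For (i), integrate $(\lambda I-\mathcal K^*)\phi=\partial_\nu q$ over $\partial G$.

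Part (ii) is the known positivity of harmonic GPTs [2], in spectral form. Write $h=\mathcal S\eta+\text{const}$ in $G$, with $\eta\in H_0^{-1/2}$. Then $\partial_\nu h=(\mathcal K^*-\frac12)\eta$, and the spectral theorem gives
$$M(h,h)=\int_{[-1/2,1/2]}\frac{d\mu(t)}{\lambda-t},$$
where $\mu$ is a positive measure of mass $\int_G|\nabla h|^2>0$. If $\lambda$ is real, the integrand has constant sign. Otherwise its imaginary part does. ∎

## 3. Shape reconstruction problem

We recall the closest earlier results. Let $G$ be a planar Lipschitz domain whose boundary has minimal polynomial $g$ of degree $d$, with $g(0)=0$. The main theorem of [4] states that, for $\lambda$ outside a discrete set $\Sigma(G)\subset\mathbb C_0$, the solutions of
$$\sum_{|\beta|\le d}M_{\alpha\beta}(\lambda,G)\,p_\beta=0,\qquad|\alpha|\le2d,\tag{3.1}$$
are the multiples of $g$. Uniqueness of $G$ is deduced under the extra hypothesis that $g$ bounds only one admissible domain. The sequel [5] adds uniqueness of $\lambda$ and a stability estimate for smooth boundaries. Its uniqueness statement keeps both restrictions.

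The model for these results is the theorem of Lasserre and Putinar [13], which recovers $g$ from the moments of $G$ up to order $3d$. Related linear equations appear in [8]. The proofs in [4, 13] replace $\nu$ by $\nabla g/|\nabla g|$ to obtain a positive integrand. In general these two vectors agree only up to a sign, which can vary along $\partial G$, as it does for an L-shaped hexagon. Our proofs use neither these theorems nor any sign condition.

Finitely many random measurements are known to suffice for analytic finite-dimensional models [1]. Such results give no bound on the order of the GPTs needed.

## 4. Real algebraic domains

Let $\mathbb R_m[x]$ be the space of real polynomials of degree at most $m$, and let $r_m$ be its dimension, with $r_m=0$ for $m<0$. Let $\mathcal G_d$ be the class of nonempty bounded Lipschitz open sets whose boundary lies in the zero set of a nonzero element of $\mathbb R_d[x]$. Necessarily $d\ge2$. For $G\in\mathcal G_d$, the ideal of $\partial G$ is generated by a square-free polynomial $g\in\mathbb R_d[x]$, its *minimal polynomial* [6, Theorem 4.5.1].

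The *chambers* of a nonzero real polynomial $g$ are the bounded components of $\{g\ne0\}$. A *step function of $g$* is a complex linear combination $f$ of their indicator functions. Chambers are semialgebraic and finite in number. Hence $\nabla f$ is a finite measure without atoms, carried by $\{g=0\}$.

If $g$ vanishes on $\partial G$, then $\chi_G$ is almost everywhere a step function of $g$. Since $G=\operatorname{int}\overline G$, this step function determines $G$.

The next lemma is where we use that our sets are real.

**Lemma 4.1.** *Let $\mu$ be a compactly supported complex measure on $\mathbb R^n$ and $s$ a real polynomial. If $|\int Ps^k\,d\mu|^{1/k}\to0$ as $k\to\infty$ for every polynomial $P$, then $s\mu=0$.*

*Proof.* The Cauchy transform $\int(\zeta-s)^{-1}P\,d\mu$ has the expansion $\sum_k\zeta^{-k-1}\int Ps^k\,d\mu$ at infinity, and this series converges for all $\zeta\ne0$. By Stieltjes inversion, the image of $P\mu$ under $s$ is carried by $\{0\}$. Thus $\int sP\,d\mu=0$ for all $P$, and polynomials are dense. ∎

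## 5. Main results

Let $n=2$. Given $P\in\mathbb R_{3d-4}[x]$, choose $q=\sum q_\alpha x^\alpha\in\mathbb R_{3d-2}[x]$ with $\Delta q=P$, and put
$$L(P)=\sum_{|\alpha|\le3d-2}q_\alpha M_{\alpha0}(\lambda,G).$$
By Lemma 2.1(i), $L(P)$ does not depend on the choice of $q$.

**Theorem 5.1.** *Let $G\in\mathcal G_d$ be planar, with minimal polynomial $g$, and let $\lambda$ be any point of $\rho(\mathcal K^*)$.*

(i) *A polynomial $p\in\mathbb R_d[x]$ solves the linear system*
$$L\big(\partial_i(x^\gamma p)\big)=0,\qquad i=1,2,\quad|\gamma|\le2d-3,\tag{5.1}$$
*if and only if $g$ divides $p$. In particular, $g$ is, up to a constant factor, the nonzero solution of least degree.*

(ii) *Let $C_1,\dots,C_J$ be the chambers of $g$. The linear system*
$$\sum_{j=1}^J f_j\int_{C_j}x^\gamma\,dx=L(x^\gamma),\qquad|\gamma|\le2d-4,\tag{5.2}$$
*has exactly one solution. It is $f_j=(\lambda-\frac12)^{-1}$ if $C_j\subset G$, and $f_j=0$ otherwise.*

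*Consequently, the numbers $M_{\alpha0}(\lambda,G)$, $|\alpha|\le3d-2$, determine both $G\in\mathcal G_d$ and $\lambda$.*

The theorem rests on the following statement about moments.

**Proposition 5.1.** *Let $g\in\mathbb R_d[x]$ be nonconstant and square-free, let $f$ be a step function of $g$, and let $p\in\mathbb R_d[x]$. If*
$$\int_{\mathbb R^2}f\,\partial_i(pP)\,dx=0\qquad\text{for }i=1,2\text{ and all }P\in\mathbb R_{2d-3}[x],$$
*then $p\,\nabla f=0$.*

*Proof.* Write the coordinates as $(x,y)$. After a real linear change of variables, we may assume that $g$ is monic in $y$ of degree $e=\deg g$.

Put $\mu_1=p\,\partial_yf$ and $\mu_2=-p\,\partial_xf$. These measures are carried by $\{g=0\}$, and their moments vanish up to order $2d-3$. For a polynomial form $\omega=P_1\,dx+P_2\,dy$, let
$$\Lambda(\omega)=\int P_1\,d\mu_1+\int P_2\,d\mu_2=\int f\,d(p\,\omega).$$
Clearly $\Lambda(g\omega)=0$. Since $pP\,dg=d(pPg)-g\,d(pP)$ and $p(2P\,dp+p\,dP)=d(p^2P)$, we also have
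$$\Lambda(P\,dg)=0,\qquad\Lambda(2P\,dp+p\,dP)=0\qquad\text{for every polynomial }P.\tag{5.3}$$

Fix $R$ large. For complex $x$ with $|x|>R$, the roots $y_1(x),\dots,y_e(x)$ of $g(x,\cdot)$ are distinct and $O(|x|)$. The set
$$E=\{(x,y)\in\mathbb C^2:\ g(x,y)=0,\ |x|>R\}$$
is a finite union of punctured discs, which we call ends. All functions on $E$ below are meromorphic at the punctures. Set
$$\operatorname{Res}(F\,dx)=\frac1{2\pi i}\int_{|x|=2R}\sum_{k=1}^eF(x,y_k(x))\,dx.$$
This vanishes on exact forms and on forms that are holomorphic at every puncture. The polynomial
$$\kappa(x,y,\eta)=\frac{g(x,y)-g(x,\eta)}{y-\eta}$$
has degree $e-1$. For $\deg_yP<e$, Lagrange interpolation reads
$$P(x,\eta)=\sum_kP(x,y_k)\frac{\kappa(x,y_k,\eta)}{g_y(x,y_k)}.\tag{5.4}$$
The first two steps are an explicit form of the classical residue duality on a singular curve [15, Chapter IV].

**Step 1.** *There are functions $\Psi_1,\Psi_2=O(|x|^{-d})$ on $E$ such that*
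$$\int P\,d\mu_i=\operatorname{Res}\Big(P\,\Psi_i\frac{dx}{g_y}\Big)\qquad\text{for every polynomial }P.\tag{5.5}$$

Take
$$\Psi_i(x,y)=\int\frac{\kappa(x,y,\eta)}{x-\xi}\,d\mu_i(\xi,\eta).$$
Both sides of (5.5) vanish on multiples of $g$, so we may assume $\deg_yP<e$. Then (5.5) follows from (5.4) and Cauchy's formula.

The vanishing moments give $\int\eta^c(x-\xi)^{-1}d\mu_i=O(|x|^{c-2d+1})$. Each monomial $x^ay^b\eta^c$ of $\kappa$ has $a+b+c\le d-1$, so it contributes $O(|x|^{-d})$ to $\Psi_i$.

**Step 2.** *If $\Psi$ tends to zero on every end and $\operatorname{Res}(P\Psi\,dx/g_y)=0$ for every polynomial $P$, then $\Psi=0$.*

The functions $\sum_ky_k^j\,\Psi(x,y_k)/g_y(x,y_k)$, $j\ge0$, are single valued for $|x|>R$ and have polynomial growth. By hypothesis their Laurent series contain no negative powers, so they are polynomials. Interpolating the values $\Psi(x,y_k)$ as in (5.4), we find that $\Psi$ is the restriction to $E$ of a polynomial. The power sums $\sum_k\Psi(x,y_k)^j$, $j\ge1$, are therefore polynomials in $x$. They tend to zero at infinity, so they vanish, and $\Psi=0$.

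**Step 3.** *The function $\Phi=\Psi_1/g_y$ satisfies $\Phi\,dp=p\,d\Phi$ on $E$.*

We have $g_x\Psi_1+g_y\Psi_2=O(|x|^{-1})$. By (5.5), the first identity in (5.3) and Step 2, this function is zero. Since $g_x\,dx+g_y\,dy=0$ on $E$, we get $\Psi_2\,dx/g_y=\Phi\,dy$. Hence
$$\Lambda(\omega)=\operatorname{Res}(\Phi\,\omega)\qquad\text{for every polynomial form }\omega.\tag{5.6}$$
The second identity in (5.3) now gives, after an integration by parts,
$$\operatorname{Res}\big(P(\Phi\,dp-p\,d\Phi)\big)=0\qquad\text{for every polynomial }P.$$
We can write $\Phi\,dp-p\,d\Phi=Q\,dx/g_y$, where
$$Q=p_x\Psi_1+p_y\Psi_2-p\,g_y\frac{d\Phi}{dx}.$$
On each end $\Phi$ is a Puiseux series in $x$, so $d\Phi/dx=O(|\Phi|/|x|)$. Thus $g_y\,d\Phi/dx=O(|x|^{-d-1})$, and $Q=O(|x|^{-1})$. Step 2 gives $Q=0$.

**Step 4.** Put $s=p\,g_y$. By Step 3, on each end either $p\equiv0$ or $\Phi=cp$ for a constant $c$. If $p\equiv0$ or $c=0$, then $\Phi s\equiv0$ on that end. Otherwise $s=\Psi_1/c$ tends to zero on it.

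In all cases, for fixed $\omega$ and all large $k$, the form $\Phi s^k\omega$ is holomorphic at the puncture. By (5.6), $\Lambda(s^k\omega)=0$ for large $k$. Lemma 4.1 then gives $s\mu_1=s\mu_2=0$, that is, $p^2g_y\nabla f=0$. Finally, $g_y$ has finitely many zeros on $\{g=0\}$ and $\nabla f$ has no atoms, so $p\nabla f=0$. ∎

*Proof of Theorem 5.1.* By Lemma 2.1(i), $L(P)=(\lambda-\frac12)^{-1}\int_GP$.

If $g$ divides $p$, then (5.1) follows from the divergence theorem. Conversely, (5.1) and Proposition 5.1 give $p\nabla\chi_G=0$. Hence $p$ vanishes on $\partial G$, and $g$ divides $p$. This proves (i).

The vector stated in (ii) solves (5.2). The difference of two solutions defines a step function $f$ whose moments vanish up to order $2d-4$. Proposition 5.1 with $p=1$ gives $\nabla f=0$, so $f=0$. ∎

**Remark 5.1.** The theorem uses $r_{3d-2}<\frac92d^2$ tensors, against $r_dr_{2d}\sim d^4$ in (3.1). The total order $|\alpha|+|\beta|$ drops from $3d$ to $3d-2$, although $|\alpha|$ itself exceeds $2d$ when $d\ge3$. The proof also shows that the moments up to order $3d-4$ determine any planar $G\in\mathcal G_d$. In the plane this sharpens [13], since it lowers the order and recovers the set as well as its equation.

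GPTs are often defined only for $|\alpha|,|\beta|\ge1$. The next two results use only those.

**Corollary 5.1.** *Let $G,\widetilde G\in\mathcal G_d$ be planar, with minimal polynomials $g,\tilde g$ that do not vanish at the origin. Let $\lambda,\tilde\lambda$ lie in the respective resolvent sets. If*
$$M_{\alpha\beta}(\lambda,G)=M_{\alpha\beta}(\tilde\lambda,\widetilde G)\qquad\text{for }1\le|\alpha|\le3d-2,\quad1\le|\beta|\le2d,$$
*then $G=\widetilde G$ and $\lambda=\tilde\lambda$.*

*Proof.* The polynomial $p=1-g\tilde g/(g(0)\tilde g(0))$ has no constant term and equals $1$ on both boundaries. Thus $M(q,p)=M(q,1)$ for both domains, and Theorem 5.1 applies. ∎

The following theorem allows any position of the origin, including the normalization $0\in\partial G$ of [4]. It holds in every dimension and needs only harmonic excitations.

**Theorem 5.2.** *Let $G\subset\mathbb R^n$ belong to $\mathcal G_d$ and have an irreducible minimal polynomial $g$ of degree $d$. Put $m=\lfloor(n-1)d^2/2\rfloor+1$. For every $\lambda\in\mathbb C_0$, the solutions $p\in\mathbb R_d[x]$ of*
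$$M(h,x^\gamma p)=0\qquad\text{for all harmonic }h\in\mathbb R_m[x]\text{ and all }|\gamma|\le m-d\tag{5.7}$$
*are exactly the constant multiples of $g$. This system involves only GPTs with $1\le|\alpha|,|\beta|\le m$.*

*Proof.* The last assertion holds because $M(1,\cdot)=0$ and, by Lemma 2.1(i), $M(h,1)=0$. Clearly $g$ solves (5.7).

Suppose that $p\notin\mathbb Rg$ is a solution. Then $p$ is coprime to $g$, so the space
$$V=\{ag+bp:\ a,b\in\mathbb R_{m-d}[x]\}$$
has codimension $r_m-2r_{m-d}+r_{m-2d}$ in $\mathbb R_m[x]$. This number is the coefficient of $t^m$ in $(1+t+\dots+t^{d-1})^2(1-t)^{1-n}$. It is therefore at most $d^2B$, where $B=\binom{m+n-2}{n-2}$.

The harmonic polynomials in $\mathbb R_m[x]$ that vanish at the origin form a space of dimension
$$r_m-r_{m-2}-1=\Big(1+\frac{2m}{n-1}\Big)B-1>d^2B.$$
Hence $V$ contains a nonconstant harmonic polynomial $h=ag+bp$. Since $g=0$ on $\partial G$, (5.7) gives $M(h,h)=M(h,bp)=0$. This contradicts Lemma 2.1(ii). ∎

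## 6. Algebraic domains in higher dimensions

**Theorem 6.1.** *Let $G,\widetilde G\subset\mathbb R^n$ belong to $\mathcal G_d$, and let $\lambda,\tilde\lambda$ lie in the respective resolvent sets. If $M_{\alpha0}(\lambda,G)=M_{\alpha0}(\tilde\lambda,\widetilde G)$ for $|\alpha|\le2nd$, then $G=\widetilde G$ and $\lambda=\tilde\lambda$.*

Indeed,
$$f=(\lambda-\tfrac12)^{-1}\chi_G-(\tilde\lambda-\tfrac12)^{-1}\chi_{\widetilde G}$$
is a step function of $g\tilde g$. By Lemma 2.1(i), its moments vanish up to order $2nd-2\ge n(2d-1)$. So it suffices to prove the following proposition. Its first part is modelled on the pole order bounds for hypersurface complements of Griffiths and of Deligne and Dimca [7].

**Proposition 6.1.** *Let $f$ be a step function of a nonzero $g\in\mathbb R_D[x]$, $D\ge1$. If the moments of $f$ vanish up to order $N=n(D-1)$, then $f=0$.*

*Proof.* Define a compactly supported current of degree $n$ on $\mathbb C^n$ by $\langle T,\omega\rangle=\int_{\mathbb R^n}f\omega$. Since $g\nabla f=0$, we have $g\,dT=0$. Let $T_j$ be the component of $T$ of bidegree $(j,n-j)$. Then
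$$g(\bar\partial T_j+\partial T_{j-1})=0,\qquad1\le j\le n.\tag{6.1}$$

**Step 1: spaces of currents.** View $\mathbb C^n$ as $\mathbb P^n\setminus H_\infty$, with the standard trivialization of $\mathcal O(m)$. Let $\mathcal A^{j,q}(m)$ consist of the sums $\sum_{|I|=j}dz_I\wedge W_I$, where each $W_I$ is an $\mathcal O(m)$-valued $(0,q)$-current on $\mathbb P^n$ that is smooth near $H_\infty$. Smoothness means that $z_i^{-m}W_I$ extends smoothly across $H_\infty$ in the chart with coordinates $1/z_i$ and $z_l/z_i$, $l\ne i$.

This description gives three properties.

- Elements of $\mathcal A^{j,q}(m)$ are $O(|z|^m)$ at infinity.
- Multiplication by a polynomial of degree at most $e$ raises $m$ by $e$.
- The operator $\partial$ maps $\mathcal A^{j,q}(m)$ into $\mathcal A^{j+1,q}(m-1)$. Indeed, in these charts each $\partial/\partial z_l$ is $1/z_i$ times a holomorphic vector field tangent to $H_\infty$.

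Dolbeault cohomology can be computed with currents, and the solution of $\bar\partial W=R$ given by Hodge theory is smooth wherever $R$ is. We also use that $H^q(\mathbb P^n,\mathcal O(m))=0$ for $0<q<n$, and for $q=0$ when $m<0$. Finally, $H^n(\mathbb P^n,\mathcal O(-N-n-1))$ is dual to the space of forms $P\,dz$ with $\deg P\le N$. See [9] for these facts.

**Step 2: a decaying primitive.** *On $\{g\ne0\}$ we have $T=dU$, where $U$ is smooth for large $|z|$ and $U=O(|z|^{-n-1})$ on each set $\{|g|>\varepsilon\}$.*

Put $m_j=-N-n-1+j(D-1)$, so that $m_j\le-n-1$ for $j\le n$. Put also $\nabla_j=g\,\partial-j\,\partial g\wedge$. Formally $\nabla_j=g^{j+1}\partial g^{-j}$, so $\nabla_{j+1}\nabla_j=0$. Moreover, $\nabla_j$ anticommutes with $\bar\partial$.

By the moment hypothesis and duality, $R_0:=T_0$ equals $\bar\partial W_0$ for some $W_0\in\mathcal A^{0,n-1}(m_0)$. Suppose that $\bar\partial W_{j-1}=R_{j-1}$ with $W_{j-1}\in\mathcal A^{j-1,n-j}(m_{j-1})$. Define
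$$R_j=g^jT_j-\nabla_{j-1}W_{j-1}\in\mathcal A^{j,n-j}(m_j).$$
By (6.1),
$$\bar\partial R_j=g^j\bar\partial T_j+\nabla_{j-1}R_{j-1}=g^j(\bar\partial T_j+\partial T_{j-1})=0.$$
For $j<n$ we can therefore solve $\bar\partial W_j=R_j$ in $\mathcal A^{j,n-j-1}(m_j)$. For $j=n$ we get $R_n=0$, because $m_n<0$. Comparing bidegrees shows that $U=\sum_{j<n}g^{-j}W_j$ satisfies $dU=T$ on $\{g\ne0\}$. It has the stated decay.

**Step 3: a primitive with bounded support.** Fix $\varepsilon>0$ and let $\Omega=\{z\in\mathbb C^n:|g(z)|>\varepsilon\}$. For large $t_0$, $U$ is a smooth closed $(n-1)$-form on $\Omega'=\Omega\cap\{|z|>t_0\}$.

By Hardt's theorem [6, Theorem 9.3.2], we may also assume that the map $|z|:\Omega'\to(t_0,\infty)$ is semialgebraically trivial. Every class in $H_{n-1}(\Omega')$ is then represented by a semialgebraic family of cycles $\sigma_t\subset\{|z|=t\}$, $t>t_0$. The Cauchy–Crofton formula bounds their $(n-1)$-volume by $Ct^{n-1}$ [16, Chapter 5].

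The period $\int_{\sigma_t}U$ is thus independent of $t$ and $O(t^{-2})$, so it is zero. By de Rham's theorem, $U=dV$ on $\Omega'$. Let $\chi$ be smooth, equal to $0$ for $|z|\le t_0+1$ and to $1$ for $|z|\ge t_0+2$. Then $U'=U-d(\chi V)$ has bounded support, and $dU'=T$ on $\Omega$.

**Step 4.** Let $\theta$ be smooth, equal to $0$ where $|g|\le2\varepsilon$ and to $1$ where $|g|\ge3\varepsilon$. For a polynomial $P$, the forms $\omega_k=Pg^k\,dz$ are closed. Hence
$$\int fPg^k\,dx=\langle T,(1-\theta)\omega_k\rangle\pm\langle U',d\theta\wedge\omega_k\rangle.$$
Both terms involve finitely many derivatives of $\omega_k$ on a fixed compact subset of $\{|g|\le3\varepsilon\}$. They are therefore $O((4\varepsilon)^k)$. Since $\varepsilon$ is arbitrary, Lemma 4.1 gives $gf=0$, and so $f=0$. ∎

## 7. Optimality of the orders

Fix $\lambda\in\mathbb C_0$. We say that *order $N$ suffices* for a class of domains if the $M_{\alpha0}$ with $|\alpha|\le N$ separate its members. By Lemma 2.1(i), these data are equivalent to the moments up to order $N-2$.

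**Proposition 7.1.**

(i) *For domains of the form $\{g<0\}$ with $\deg g\le d$, order $d+2$ suffices, even if $\lambda$ is unknown. For even $d$, order $d+1$ does not suffice, and neither do all the $M_{\alpha\beta}$ with $|\alpha|+|\beta|<d$.*

(ii) *If $n=2$ and $d\equiv2\pmod4$, order $3d/2$ does not suffice for $\mathcal G_d$.*

(iii) *If $d\ge4$ is even, order $n(d/2-1)+1$ does not suffice for $\mathcal G_d$.*

*Proof.* (i) Sufficiency is the classical Markov–Krein argument (see [14]). If the data of $(\lambda,G)$ and $(\tilde\lambda,\widetilde G)$ agree, then $\chi_G-t\chi_{\widetilde G}$ is orthogonal to $\mathbb R_d[x]$, where $t=(\lambda-\frac12)/(\tilde\lambda-\frac12)$. Testing with $1$ gives $t>0$, and by symmetry we may assume $t\le1$. The function $(\chi_G-t\chi_{\widetilde G})g$ is then nonpositive and has integral zero. Hence $G=\widetilde G$ and $t=1$.

For the second claim, take $G=\{|x|^d+\varepsilon\operatorname{Re}(x_1+ix_2)^d<1\}$ with $\varepsilon>0$ small. It is invariant under the rotation by $2\pi/d$ in the $(x_1,x_2)$-plane. Its moments of order less than $d$ and its GPTs of total order less than $d$ are therefore unchanged by every rotation of that plane. The domain itself is changed by the rotation through $\pi/d$.

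(ii) Write $d=4l-2$ and $z=x_1+ix_2$. Fix $0<t_1<\dots<t_l$ and put $A(t)=\prod_j(t-t_j)$. For nonzero reals $b_1,\dots,b_l$, let $B$ be the polynomial of degree less than $l$ with $B(t_j)=b_j$. The curve
$$A(|z|^2)B(|z|^2)=\varepsilon\operatorname{Re}z^d$$
has degree at most $d$. For small $\varepsilon$ it contains the $l$ nested ovals
$$|z|^2=t_j+\varepsilon\frac{t_j^{d/2}\cos(d\arg z)}{A'(t_j)b_j}+O(\varepsilon^2).$$
Let $G$ be the bounded open set whose boundary is the union of these ovals. It is invariant under conjugation and under the rotation by $2\pi/d$. The moments $I_k=\int_G|z|^{2k}z^d$ are real, and
$$\frac{I_k}{\varepsilon}=\frac\pi2\sum_j(-1)^{l-j}\frac{t_j^{k+d}}{A'(t_j)b_j}+O(\varepsilon).$$

At $b_j=(-1)^{l-j}t_j^d$, the sum equals $\sum_jt_j^k/A'(t_j)$, which vanishes for $0\le k\le l-2$. The Jacobian of these $l-1$ sums with respect to the $1/b_j$ is a Vandermonde matrix with rescaled columns, so it has full rank. By the implicit function theorem, for small $\varepsilon\ne0$ we can choose $b$ so that $I_0=\dots=I_{l-2}=0$.

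Then $\int_Gz^a\bar z^{a'}=0$ whenever $a\ne a'$ and $a+a'\le d+2l-3=3d/2-2$. So $G$ and its rotation by $\pi/d$ are distinct and have the same moments up to order $3d/2-2$.

(iii) Let $p$ be a real polynomial in one variable of degree $m=d/2$, with $m$ distinct real zeros. For small $\varepsilon$, the set $\{\sum_ip(x_i)^2<\varepsilon^2\}$ has $m^n$ components. Each is mapped diffeomorphically onto the ball $\{|y|<\varepsilon\}$ by $y_i=p(x_i)$. Let $G$ be the union of those on which $\prod_ip'(x_i)>0$, and $\widetilde G$ the union of the others. Then
$$\int_Gx^\gamma-\int_{\widetilde G}x^\gamma=\int_{|y|<\varepsilon}\ \prod_{i=1}^n\ \sum_{p(t)=y_i}\frac{t^{\gamma_i}}{p'(t)}\,dy.$$
By the Euler–Jacobi identity, the $i$-th sum vanishes if $\gamma_i\le m-2$. This happens for some $i$ whenever $|\gamma|<n(m-1)$. ∎

## 8. Extreme contrasts

The values $\lambda=\frac12$ and $\lambda=-\frac12$ correspond to a perfect conductor and an insulator. For a planar Jordan domain, $\lambda I-\mathcal K^*$ is still invertible on $H_0^{-1/2}$ at these values [3], so the harmonic GPTs are defined. Here they suffice on their own. The link with conformal maps is due to Kang, Lee and Lim [11]. The counting argument was suggested by the fixed point index of He and Schramm [10].

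**Theorem 8.1.** *Let $\lambda\in\{\frac12,-\frac12\}$, and let $G,\widetilde G\in\mathcal G_d$ be planar Jordan domains. Suppose that they have the same $M(x_i,h)$ for $i=1,2$ and all harmonic polynomials $h$ of degree at most $N=4d^2$. Then $G=\widetilde G$.*

*Proof.* Let $\Phi(z)=z+O(1)$ map the exterior of $G$ conformally onto $\{|\zeta|>a\}$. The potentials $u_i=x_i+\mathcal S(\lambda I-\mathcal K^*)^{-1}[\nu_i]$ are constant on $\partial G$ if $\lambda=\frac12$. They have zero exterior normal derivative if $\lambda=-\frac12$. Hence, outside $G$ and up to additive constants,
$$u_1=\operatorname{Re}(\Phi-2\lambda a^2/\Phi),\qquad u_2=\operatorname{Im}(\Phi+2\lambda a^2/\Phi).$$
The data determine $u_i$ modulo $O(|z|^{-N-1})$, and so they determine $a^2/\Phi$ to the same order. Therefore $a=\tilde a$ and $\Phi/\widetilde\Phi=1+O(z^{-N})$.

Extend $v=\log|\Phi/a|$ by zero to $\overline G$, define $\tilde v$ likewise, and put $w=v-\tilde v$. If $w\equiv0$ near infinity, then $\Phi^{-1}=\widetilde\Phi^{-1}$ and $G=\widetilde G$.

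Otherwise, since $w=O(|z|^{-N})$, a neighbourhood of infinity splits into at least $2N$ sectors on which $w$ has alternating signs. These sectors belong to at least $N+1$ components of $\{w\ne0\}$. Indeed, distinct components cannot occupy interlaced sectors, so some component contains exactly one sector. Deleting that sector and merging its two neighbours gives the bound by induction.

On the other hand, a component of $\{w>0\}$ is disjoint from $\overline G$. By the maximum principle it meets $\partial\widetilde G$. It therefore contains a whole component of $\partial\widetilde G\setminus\overline G$, since $w>0$ on that set.

Such a component is either all of $\partial\widetilde G$ or an open arc. The initial point of such an arc is a singular point of the reduced curve defined by $g\tilde g$, for otherwise the two boundaries would coincide near it. This curve has degree at most $2d$, and hence at most $d(2d-1)$ singular points. The same count applies to $\{w<0\}$. Thus $N+1\le2d(2d-1)$, a contradiction. ∎

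## 9. Conclusion

An algebraic domain and its contrast are determined by GPTs whose order is linear in the degree. This requires no exceptional set of contrasts and no hypothesis on the chambers, and it holds in every dimension. In the plane the reconstruction reduces to the linear systems (5.1) and (5.2).

Some questions are not settled here.

- We replace the system (3.1), and do not decide whether its own exceptional set can be nonempty.
- If the column $\beta=0$ is withheld and the origin lies on the boundary curve, our results identify only the minimal polynomial, and only when it is irreducible.
- The optimal order in Theorem 5.1 lies, asymptotically, between $3d/2$ and $3d$. Its exact value is unknown.
- For finite nonzero conductivity, we do not know whether the harmonic GPTs alone suffice up to an order depending only on $d$.
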